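# Chiral holes and the low eigenvalues of generalized MIT bag models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirac operators $\mathcal H_\tau$, $\tau\in\mathbb R$, with generalized MIT bag boundary conditions on bounded domains of $\mathbb R^3$. We prove that the Hong–Krahn–Szegő inequality fails for every mass and every $\tau$: some smooth domain diffeomorphic to a ball has a smaller second eigenvalue than two equal balls of the same total volume. We also prove that the first positive eigenvalue can have any even multiplicity and need not be analytic in $\tau$. This answers a question of Arrizabalaga, Mas, Sanz-Perela and Vega. Both results come from an effective axial potential created by small holes without mirror symmetry. The same mechanism disproves the sharp Carleman inequality for harmonic spinors in $\mathbb R^3$.

## 1. Introduction

The MIT bag model confines a relativistic particle to a region of space through a boundary condition for the Dirac equation. Its eigenvalues play the role that Dirichlet eigenvalues have in the nonrelativistic theory, and much recent work asks which classical theorems of spectral geometry they inherit. We show that two of the most basic ones are lost in three dimensions: the optimality of two equal balls for the second eigenvalue, and the simplicity of the first one.

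A *domain* will be a bounded connected open set $\Omega\subset\mathbb R^3$ with $C^\infty$ boundary and outer unit normal $\nu$. For $m\ge0$ and $\tau\in\mathbb R$, set
$$
\begin{aligned}
\operatorname{Dom}(\mathcal H_\tau)&:=\{(u,v)\in H^1(\Omega;\mathbb C^2)^2:\ v=ie^\tau(\sigma\cdot\nu)u\text{ on }\partial\Omega\},\\
\mathcal H_\tau(u,v)&:=(-i\sigma\cdot\nabla v+mu,\ -i\sigma\cdot\nabla u-mv),
\end{aligned}
$$
where $\sigma$ is the triple of Pauli matrices. The MIT bag operator is $\mathcal H_0$. Each $\mathcal H_\tau$ is self-adjoint [5, Proposition 5.15]. Its spectrum consists of eigenvalues of even multiplicity outside $[-m,m]$ [3, Lemma 1.2]. We list the positive ones as
$$m<\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots,$$
each repeated according to **half** its multiplicity. For a finite disjoint union of domains we merge the lists.

Arrizabalaga, Mas, Sanz-Perela and Vega [3] proved that the eigenvalues lie on increasing analytic curves in $\tau$. They conjectured that balls minimize $\lambda_1$ at fixed volume, and showed that each fixed domain other than a ball loses to the ball when $\tau$ is large. Behrndt, Frymark, Holzmann and Stelzer-Landauer [4] obtained the analogous statement in the nonrelativistic limit. In the same asymptotic sense they proved the Hong–Krahn–Szegő inequality, which says that two equal balls minimize $\lambda_2$. For the Laplacian this inequality holds with Dirichlet conditions and with every positive Robin parameter [12].

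It was also left open in [3, Remark 4.5] whether the multiplicity of $\lambda_1$ is independent of $\tau$ and whether $\lambda_1$ is analytic in $\tau$. In simply connected planar domains with infinite mass boundary conditions, Ammari and Qiu [1] recently proved both the simplicity of the first eigenvalue and the Faber–Krahn inequality.

### 1.1. Main results

Our first result shows that the asymptotic inequality for $\lambda_2$ cannot be made uniform in the domain, whatever the parameters.

**Theorem 1.1.** *Let $m\ge0$ and $\tau\in\mathbb R$, and let $B,B'$ be balls of equal radius with disjoint closures. There is a domain $\Omega$, diffeomorphic to a ball, such that*
$$|\Omega|=|B\cup B'|\qquad\text{and}\qquad\lambda_2(\Omega)<\lambda_2(B\cup B').$$

The second result answers the questions in [3, Remark 4.5] in the negative.

**Theorem 1.2.**

(i) *Let $m\ge0$, $\tau\in\mathbb R$, $\lambda>m$ and $N\ge1$. There is a simply connected domain on which the first positive eigenvalue of $\mathcal H_\tau$ equals $\lambda$ and has multiplicity exactly $2N$.*

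(ii) *There is a simply connected domain $\Omega$ such that, for every $m\ge0$, the function $\tau\mapsto\lambda_1(\Omega)$ is not real analytic on $\mathbb R$.*

We do not settle the Faber–Krahn conjecture [3, Conjecture 1.8]. Our last result closes one natural route to its limiting case $\tau\downarrow-\infty$.

**Theorem 1.3.** *There are a domain $\Omega$ and $u\in H^1(\Omega;\mathbb C^2)$ with $\sigma\cdot\nabla u=0$ such that*
$$\int_{\partial\Omega}|u|^2<(36\pi)^{1/3}\Big(\int_\Omega|u|^3\Big)^{2/3}.$$

Constants on a ball give equality here. By Hölder's inequality, the opposite estimate would have shown that balls maximize the quantity $\mathscr R_\Omega$ of [3, Theorem 1.7] at fixed volume. Its analogue in simply connected planar domains is a theorem of Carleman [7].

All our examples are obtained by removing many small balls from a simple domain. Evenly spread balls act as an additional mass $M\ge0$. If the balls are grouped in clusters without mirror symmetry, a second term appears: $-i\sigma\cdot\nabla$ is replaced by $-i\sigma\cdot\nabla-h$. Every real function $h$ with $|h|\le\eta M$ can be produced, where $\eta>0$ is an absolute constant.

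A thin layer of this material transmits a spinor with small amplitude and arbitrary phase. We separate two slightly overlapping balls by such a layer and make the phase wind. The coupling between the two ground states then cancels, while each of them gains from penetrating the other ball. This gives Theorem 1.1. For Theorem 1.2 we use $h$ to move the ground state of a spherical shell to a high angular momentum.

Several ingredients have precedents.

- Potentials created by perforations are classical for the Laplacian [8]. An effective mass for planar Dirac operators with small inclusions was obtained in [13].
- The variational principle of Section 2 is the three-dimensional version of those in [2, 10].
- The displacement of the ground state by a term linear in the momentum is the Rashba effect [6].
- We carry multiplicities from a limit model to true domains by the transversality method of Arnold and Colin de Verdière [9].

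To our knowledge, the appearance of $h$ is new.

### Organization of the paper

Section 2 contains the variational characterization of the eigenvalues. In Section 3 we study perforated domains and construct the chiral clusters. Theorems 1.1 and 1.3 are proved in Section 4, and Theorem 1.2 in Section 5.

## 2. Preliminaries

In this section we reduce the eigenvalue problem to one for a positive quadratic form.

### 2.1. Quaternionic notation

Let $e_1,e_2,e_3$ be the imaginary units of the quaternions $\mathbb H$. We identify $\mathbb R^3$ with their span and put $\langle p,p'\rangle:=\operatorname{Re}(\bar pp')$. The matrices $-i\sigma_j$ satisfy the quaternion relations. We may therefore identify $\mathbb C^2$ with $\mathbb H$, as real Euclidean spaces, so that $-i\sigma_j$ is left multiplication by $e_j$. From now on spinors take values in $\mathbb H$, and linearity refers to real scalars.

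The operator $-i\sigma\cdot\nabla$ becomes $D:=\sum_je_j\partial_j$. It satisfies $D^2=-\Delta$ and has the fundamental solution
$$E(x):=-\frac{x}{4\pi|x|^3}.$$
It commutes with right multiplication by constants, and with the rotations $u\mapsto b\,u(\bar bxb)$ for $b\in\mathbb H$, $|b|=1$. The equation $\mathcal H_\tau(u,v)=\lambda(u,v)$ reads
$$Du=(\lambda+m)v,\qquad Dv=(\lambda-m)u\quad\text{in }\Omega,\qquad v=-e^\tau\nu u\quad\text{on }\partial\Omega,\tag{2.1}$$
and Green's formula is
$$\int_\Omega\langle Du,w\rangle-\int_\Omega\langle u,Dw\rangle=\int_{\partial\Omega}\langle\nu u,w\rangle.\tag{2.2}$$

### 2.2. A variational characterization

Let $X(\Omega)$ be the Hilbert space of all $u\in L^2(\Omega)$ with $Du\in L^2(\Omega)$ that have a trace in $L^2(\partial\Omega)$, in the sense that (2.2) holds for all $w\in H^1(\Omega)$. For $a>0$, consider the closed form
$$q_\Omega(u):=\int_\Omega|Du|^2+a\int_{\partial\Omega}|u|^2,\qquad u\in X(\Omega).$$
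Functions on $\Omega$ are extended by zero. We say that surfaces $\Sigma_n$ have *uniform growth* if they lie in a fixed ball and $\operatorname{area}(\Sigma_n\cap B(x,r))\le Cr^2$ for all $n,x,r$.

**Lemma 2.1.** *Suppose that the $\partial\Omega_n$ have uniform growth, and that $u_n\in X(\Omega_n)$ satisfy $\|u_n\|_{L^2}^2+q_{\Omega_n}(u_n)\le C$. Then $(u_n)$ is precompact in $L^2(\mathbb R^3)$.*

*Proof.* By (2.2), applying $D$ to the extension of $u_n$ gives $1_{\Omega_n}Du_n$ minus the surface measure with density $\nu u_n$. The squared $H^{-3/4}(\mathbb R^3)$ norm of that measure is at most
$$C\int_{\partial\Omega_n}\int_{\partial\Omega_n}\frac{|u_n(x)||u_n(y)|}{|x-y|^{3/2}}\le C\int_{\partial\Omega_n}|u_n|^2,$$
by Schur's test and the growth bound. Hence $(u_n)$ is bounded in $H^{1/4}(\mathbb R^3)$, with supports in a fixed ball. ∎

In particular, $q_\Omega$ has discrete spectrum. Its eigenvalues are positive, since $q_\Omega(u)=0$ makes the extension of $u$ harmonic in $\mathbb R^3$. The eigenspaces are right $\mathbb H$-modules. We write $\mu_k(\Omega,a)$ for the eigenvalues repeated according to quaternionic dimension. Thus $\mu_k$ is the min–max value over real subspaces of dimension $4k$.

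**Lemma 2.2.** *Let $\lambda>m$ and set*
$$a:=(\lambda+m)e^\tau,\qquad\mu:=\lambda^2-m^2.\tag{2.3}$$

(i) *The map $u\mapsto(u,Du/(\lambda+m))$ is a bijection from the $\mu$-eigenspace of $q_\Omega$ onto $\ker(\mathcal H_\tau-\lambda)$.*

(ii) *$\operatorname{sign}(\lambda_k(\Omega)-\lambda)=\operatorname{sign}(\mu_k(\Omega,a)-\mu)$ for every $k$.*

(iii) *$C^\infty(\overline\Omega)$ is dense in $X(\Omega)$.*

*Proof.* If (2.1) holds, then (2.2) gives $q_\Omega(u,w)=\mu\int\langle u,w\rangle$ for all $w\in X(\Omega)$. Conversely, let $u$ satisfy this identity and put $v:=Du/(\lambda+m)$. For $(u',v')\in\operatorname{Dom}(\mathcal H_\tau)$, formula (2.2) yields
$$(\lambda+m)\int_\Omega\big\langle(u,v),(\mathcal H_\tau-\lambda)(u',v')\big\rangle=q_\Omega(u,u')-\mu\int_\Omega\langle u,u'\rangle=0.$$
Since $\mathcal H_\tau$ is self-adjoint, (i) follows.

The function $a\mapsto\mu_k(\Omega,a)/a$ is positive, continuous and nonincreasing. On the other hand, $\mu/a=(\lambda-m)e^{-\tau}$ increases from $0$ to $+\infty$ with $\lambda$. Hence $\mu_k(\Omega,a)-\mu$ has exactly one zero in $\lambda>m$, where it changes from positive to negative. These zeros are nondecreasing in $k$, and by (i) they are the numbers $\lambda_k(\Omega)$. This proves (ii).

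Every pair $a,\mu>0$ arises from (2.3) for some parameters. So all eigenfunctions of $q_\Omega$ lie in $H^1(\Omega)$, by (i). They span a dense subspace of $X(\Omega)$, which gives (iii). ∎

## 3. Perforated domains

In this section we compute the effect of many small obstacles. We will use the following fact without further mention. If nonnegative quadratic forms on a finite-dimensional space satisfy $\limsup Q_n\le Q$ pointwise, then they do so uniformly on the unit sphere.

### 3.1. Dilute obstacles

Let $\gamma>0$, $\eta\in\mathbb R$ and $\delta\ge0$. A *$(\gamma,\eta)$-obstacle with error $\delta$* is a finite union $K\subset\overline B(0,1)$ of disjoint closed balls, together with a linear map $(p,g)\mapsto w_{p,g}$ on $\mathbb H^2$. We require that $Dw_{p,g}=0$ in a neighborhood of $\mathbb R^3\setminus\operatorname{int}K$ and that
$$w_{p,g}(x)=\gamma E(x)(\eta p+g)+O(|x|^{-3})\quad\text{as }|x|\to\infty,\tag{3.1}$$
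$$\int_{\partial K}|p+w_{p,g}|^2\le(1+\delta)\gamma\,(|p|^2+|g|^2).\tag{3.2}$$

The unit ball, with $w_{p,g}=4\pi Eg$, is a $(4\pi,0)$-obstacle with error $0$. Rotating an obstacle preserves $\gamma$, $\eta$ and $\delta$. The mirror image $-K$, with the functions $w_{p,-g}(-x)$, is a $(\gamma,-\eta)$-obstacle.

Let $K_n$ be $(\gamma,\eta)$-obstacles with errors $\delta_n\to0$ whose boundaries have uniform growth. Choose $C_n\ge1$ such that, for $|p|,|g|\le1$, we have $|w_{p,g}(x)|\le C_n(1+|x|)^{-2}$ outside $K_n$ and the remainder in (3.1) is at most $C_n|x|^{-3}$ for $|x|\ge1$. Put $\ell_n:=1/(nC_n^2)$.

Let $G$ be a domain and let $M_\pm\ge0$ be continuous on $\overline G$. Tile space by closed cubes $Q_j$ of side $\ell_n$ with centers $x_j\in\ell_n(\mathbb Z+\frac12)^3$. Give the horizontal layers of cubes the signs $+$ and $-$ alternately. From each cube $Q_j\subset G$ of sign $\pm$, remove
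$$x_j\pm r_jK_n,\qquad\text{where }\gamma r_j^2=2\ell_n^3M_\pm(x_j).$$
Nothing is removed if $r_j=0$. Before placing $K_n$, we rotate it about $e_3$ by $k\pi/2$ if $x_j$ lies over the $k$-th quadrant. The construction then respects quarter turns about $e_3$.

Since $r_j=O(\ell_n^{3/2})$, the result is a domain for large $n$. It is simply connected if $G$ is.

**Lemma 3.1.** *Let $\Omega_n$ be built in this way from functions $M_\pm^n$ that converge uniformly to $M_\pm$. Set*
$$M:=M_++M_-,\qquad h:=\eta(M_+-M_-),\qquad\Sigma_n:=\partial\Omega_n\setminus\partial G.$$
*Then the $\partial\Omega_n$ have uniform growth. Moreover, for $u\in H^1(G)\cap C(\overline G)$ and $g\in C(\overline G)$ there are $u_n\in H^1(\Omega_n)\cap C(\overline{\Omega_n})$, linear in $(u,g)$, such that*

(i) *$Du_n=Du-hu-Mg$ in $\Omega_n$;*

(ii) *$u_n\to u$ in $L^2(G)$ and uniformly on $\partial G$;*

(iii) *$\limsup_n\int_{\Sigma_n}|u_n|^2\le\int_GM(|u|^2+|g|^2)$.*

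*Proof.* Write $\ell=\ell_n$. A ball of radius $r\le\ell$ meets a bounded number of obstacles. A ball of radius $r\in[\ell,\operatorname{diam}G]$ meets $O(r^3/\ell^3)$ obstacles, each of area $O(\ell^3)$. This gives uniform growth.

Let $w^j$ be the function $w_{u(x_j),g(x_j)}$ of the obstacle used in $Q_j$, evaluated at $(x-x_j)/r_j$. Put $w^j:=0$ for empty cubes. Define
$$s:=(hu+Mg)1_G,\qquad u_n:=u-E*s+\sum_jw^j.\tag{3.3}$$
Since $s$ is bounded, $E*s$ is continuous and belongs to $H^1(G)$. Property (i) is immediate.

For an occupied cube of sign $\pm$, put $s_j:=2\ell^3M_\pm^n(x_j)(\pm\eta u+g)(x_j)$. By (3.1),
$$|w^j(x)-E(x-x_j)s_j|\le CC_n\ell^{9/2}|x-x_j|^{-3}\quad\text{outside }Q_j.$$
The sum of these errors is $O(C_n\ell^{3/2}|\log\ell|)=o(1)$.

The measures $\sum_js_j\delta_{x_j}$ converge weakly to $s\,dx$, and $|s_j|\le C\ell^3$. Consider $\sum_{j\ne i}E(x-x_j)s_j$ for $x\in Q_i$. The terms with $|x-x_j|\le r$ contribute $O(r)$, and the kernel is uniformly continuous away from the origin. Hence this sum equals $E*s(x)+o(1)$, uniformly. We obtain
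$$u_n=u+w^i+o(1)\quad\text{on }Q_i\cap\overline{\Omega_n},\text{ uniformly in }i.$$

Cubes that meet $\partial G$ are empty, and $\sum_i\|w^i\|_{L^2}^2\le CC_n^2\ell^{3/2}\to0$. This proves (ii). On the boundary of the $i$-th obstacle we have $u_n=u(x_i)+w^i+o(1)$, and the area of $\Sigma_n$ is bounded. Thus (3.2) gives
$$\int_{\Sigma_n}|u_n|^2\le(1+\delta_n)\sum_i\gamma r_i^2\big(|u(x_i)|^2+|g(x_i)|^2\big)+o(1).$$
The right-hand side converges to the integral in (iii). ∎

### 3.2. A chiral obstacle

The next result is the key to all our examples.

**Proposition 3.2.** *There are $\gamma>0$, $\eta>0$ and a sequence of $(\gamma,\eta)$-obstacles whose errors tend to zero and whose boundaries have uniform growth.*

*Proof.* Let $B:=B(0,1)$, let $0\le\varrho\in C_c^\infty(B)$ be nonzero, and set $Tf:=E*(\varrho f)$. The operator $T$ is bounded on $C(\overline B)$ and on $L^2(\varrho\,dx)$. We take $\varrho$ so small that both norms are less than $1$. Since $\overline{E(x)}=E(-x)$, we have $\int\varrho\,\bar f\,Tf'=\int\varrho\,\overline{Tf}\,f'$. Therefore the numbers defined by
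$$\gamma:=\int\varrho\,(1+T^2)^{-1}1,\qquad\gamma\eta:=-\int\varrho\,T(1+T^2)^{-1}1$$
are real, and $\gamma>0$.

*Step 1: these constants are realized by obstacles.* For $p,g\in\mathbb H$, set
$$u:=(1+T^2)^{-1}(p+Tg),\qquad f:=(1+T^2)^{-1}(g-Tp).$$
The operator $T$ is symmetric and commutes with right multiplication. Hence
$$u=p+E*(\varrho f),\qquad\int\varrho f=\gamma(\eta p+g),\qquad\int\varrho\,(|u|^2+|f|^2)=\gamma(|p|^2+|g|^2).$$

Apply Lemma 3.1 to the pair $(u,f)$, with $G=B$, $M_\pm=\varrho/2$ and the unit ball as obstacle. Let $K_n$ be the union of the removed balls. Formula (3.3) becomes
$$u_n=p+\sum_jE(\cdot-x_j)s_j,$$
and we have
$$\sum_js_j\to\gamma(\eta p+g),\qquad\limsup_n\int_{\partial K_n}|u_n|^2\le\gamma(|p|^2+|g|^2).$$
The linear maps $(p,g)\mapsto(p,\gamma^{-1}\sum_js_j-\eta p)$ tend to the identity. After composition with their inverses, the functions $u_n-p$ satisfy (3.1) and (3.2) with errors tending to zero. Uniform growth is part of Lemma 3.1.

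*Step 2: one can have $\eta\ne0$.* Since $E$ is odd, $\int\varrho\,T1=0$. If $\varrho$ is replaced by $\varepsilon\varrho$, then $\gamma\eta$ becomes $\varepsilon^4I(\varrho)+O(\varepsilon^6)$, where
$$I(\varrho):=\int\varrho\,T^31=\frac1{(4\pi)^3}\int\frac{\det(x_1-x_2,\,x_2-x_3,\,x_3-x_4)}{|x_1-x_2|^3|x_2-x_3|^3|x_3-x_4|^3}\prod_{k=1}^4\varrho(x_k)\,dx_k.$$
Here we used $\operatorname{Re}(xyz)=-\det(x,y,z)$ for $x,y,z\in\mathbb R^3$.

Suppose that $I(\varrho)=0$ for all $\varrho\ge0$. By polarization, the symmetrized kernel vanishes at every quadruple of distinct points of $B$. The determinant is alternating in the four points. So, with $a_{jk}:=|x_j-x_k|^{-3}$,
$$\sum_{\pi\in S_4}\operatorname{sign}(\pi)\,a_{\pi(1)\pi(2)}a_{\pi(2)\pi(3)}a_{\pi(3)\pi(4)}=0$$
for every nondegenerate tetrahedron in $B$. The edge lengths of these tetrahedra fill an open subset of $\mathbb R^6$, so this polynomial vanishes identically. But the monomial $a_{12}a_{23}a_{34}$ comes only from the identity and from $(14)(23)$. Both are even, so its coefficient is $2$, a contradiction.

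Thus $\eta\ne0$ for some $\varrho$. Passing to mirror images if necessary, we get $\eta>0$. ∎

We fix these obstacles and this $\eta$ for the rest of the paper. A pair $(M,h)$ of real continuous functions on $\overline G$ is *admissible* if $|h|\le\eta M$. We write $\Omega_n(M,h)$ for the perforated domains built from $M_\pm:=\frac12(M\pm h/\eta)$.

### 3.3. Convergence of the spectrum

For an admissible pair, define on $X(G)$ the closed form
$$q_{M,h}(u):=\int_G\Big(\frac a{a+M}|Du-hu|^2+aM|u|^2\Big)+a\int_{\partial G}|u|^2.$$

**Proposition 3.3.** *Let $(M_n,h_n)$ be admissible pairs that converge uniformly to $(M,h)$, with $M>0$ on $\overline G$. Set $\Omega_n:=\Omega_n(M_n,h_n)$. Then $\mu_k(\Omega_n,a)$ converges to the $k$-th eigenvalue of $q_{M,h}$ for every $k$. Along subsequences, orthonormal eigenfunctions converge in $L^2(G)$ to orthonormal eigenfunctions.*

*Proof.* For $u\in C^\infty(\overline G)$, use Lemma 3.1 with $g:=(Du-hu)/(a+M)$. Then $Du_n=ag$, and so
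$$\limsup_nq_{\Omega_n}(u_n)\le q_{M,h}(u).\tag{3.4}$$

Next let $u_n\in X(\Omega_n)$ be any sequence with $\|u_n\|_{L^2}$ and $q_{\Omega_n}(u_n)$ bounded. By Lemma 2.1, along a subsequence,
$$u_n\to u,\quad1_{\Omega_n}Du_n\rightharpoonup f\ \text{ in }L^2(G),\qquad u_n\rightharpoonup u^*\ \text{ in }L^2(\partial G),\qquad\int_{\Sigma_n}|u_n|^2\to I.$$
Given $v\in C^\infty(\overline G)$ and $g\in C(\overline G)$, let $v_n$ be provided by Lemma 3.1. Apply (2.2) to $u_n$ and $v_n$, and use the Cauchy–Schwarz inequality on $\Sigma_n$. In the limit,
$$\Big|\int_G\big(\langle f,v\rangle-\langle u,Dv-hv-Mg\rangle\big)-\int_{\partial G}\langle\nu u^*,v\rangle\Big|^2\le I\int_GM(|v|^2+|g|^2).$$

Taking $g=0$ shows that $u\in X(G)$, with trace $u^*$. The expression inside the modulus therefore equals $\int_G(\langle f-Du+hu,v\rangle+M\langle u,g\rangle)$. Optimizing in $v$ and $g$ gives
$$I\ge\int_G\Big(M|u|^2+\frac{|Du-hu-f|^2}M\Big).$$
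Since $|f|^2+\frac aM|\xi-f|^2\ge\frac a{a+M}|\xi|^2$ for all $\xi\in\mathbb H$, we conclude that
$$\liminf_nq_{\Omega_n}(u_n)\ge q_{M,h}(u).\tag{3.5}$$

The upper bound for the eigenvalues follows from (3.4), Lemma 2.2(iii) and the min–max principle. Applying (3.5) to linear combinations of the first eigenfunctions gives the lower bound. It also shows, by induction on $k$, that their limits are eigenfunctions. ∎

## 4. The second eigenvalue

In this section we compress an admissible pair into a wall and use it to join two balls. We write $\mathbb C:=\mathbb R+\mathbb Re_3$ and $x=(y,x_3)$ with $y\in\mathbb R^2$.

### 4.1. Thin walls

For quaternions $u_\pm$ and $t$ with $|t|<1$, set
$$\mathcal W_t(u_-,u_+):=\frac{|u_--\bar tu_+|^2+|u_+-tu_-|^2}{1-|t|^2}.$$
There are unique $\alpha,\beta\in\mathbb H$ satisfying the first two identities below, and the third then follows:
$$u_-=\alpha+\bar t\beta,\qquad u_+=t\alpha+\beta,\qquad\mathcal W_t(u_-,u_+)=(1-|t|^2)(|\alpha|^2+|\beta|^2).\tag{4.1}$$

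Let $u=(u_-,u_+)$ be a pair of $C^1$ functions on the closed half-spaces $\{x_3\le0\}$ and $\{x_3\ge0\}$. For $t:\mathbb R^2\to\mathbb C$, define
$$\mathcal Q(u):=\int_{G\setminus\{x_3=0\}}(|Du|^2-\mu|u|^2)+a\int_{\partial G}|u|^2+a\int_{G\cap\{x_3=0\}}\mathcal W_t(u_-,u_+).$$

**Lemma 4.1.** *Let $G$ be a domain whose boundary is transversal to $\{x_3=0\}$, and let $t$ be continuous with $|t|\le e^{-\pi/\eta}$. Suppose that $\mathcal Q$ is negative definite on an eight-dimensional space of pairs. Then one can remove finitely many disjoint closed balls from $G$ to obtain a domain $\Omega$ such that $q_\Omega-\mu\|\cdot\|_{L^2}^2$ is negative definite on an eight-dimensional subspace of $H^1(\Omega)\cap C(\overline\Omega)$.*

*Proof.* By truncating and mollifying $-\log t$, we can approximate $t$ in $L^1_{\rm loc}$ by functions $e^{-z}$, where $z:\mathbb R^2\to\mathbb C$ is smooth and
$$\operatorname{Re}z\ge\pi/\eta,\qquad|\operatorname{Im}z|\le\pi.$$
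So we may assume that $t=e^{-z}$. Define $\alpha(y)$ and $\beta(y)$ by (4.1) from the traces of $u_\pm$.

For $d>0$, let $\zeta(x_3)$ be smooth and nondecreasing, equal to $0$ for $x_3\le0$ and to $1$ for $x_3\ge d$. Set
$$M:=\zeta'\operatorname{Re}z,\qquad h:=\zeta'\operatorname{Im}z,\qquad U:=e^{-z\zeta}\alpha,\qquad V:=e^{-\bar z(1-\zeta)}\beta,\qquad g:=e_3(V-U).$$
The pair $(M,h)$ is admissible. Let $u^d$ equal $u_-$ below the layer $\{0<x_3<d\}$, $U+V$ inside it, and $u_+(x-de_3)$ above it. By (4.1), $u^d$ is Lipschitz on $\overline G$.

In the layer, differentiation gives $e_3\partial_3u^d=hu^d+Mg$. Hence $Du^d-hu^d-Mg$ contains only derivatives in $y$ there, and it is bounded uniformly in $d$. Moreover,
$$\int_0^dM(|u^d|^2+|g|^2)\,dx_3=2\int_0^dM(|U|^2+|V|^2)\,dx_3=(1-|t|^2)(|\alpha|^2+|\beta|^2).$$
Therefore, as $d\downarrow0$,
$$\int_G\Big(|Du^d-hu^d-Mg|^2-\mu|u^d|^2+aM(|u^d|^2+|g|^2)\Big)+a\int_{\partial G}|u^d|^2\longrightarrow\mathcal Q(u).$$
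Fix $d$ small, apply Lemma 3.1 to $(u^d,g)$, and take $\Omega:=\Omega_n(M,h)$ with $n$ large. ∎

A spherical wall gives the failure of the Carleman inequality.

*Proof of Theorem 1.3.* Let $G:=B(0,R)$ with $R>2$. Set $\omega:=x/|x|$, $\theta:=\pi/(2\eta)$ and
$$z:=\theta+\tfrac\pi2\omega,\qquad t:=e^{-z}=-e^{-\theta}\omega,\qquad u_-:=1,\qquad u_+:=-\frac x{|x|^3\cosh\theta}.$$
Then $Du_\pm=0$ away from the origin, and $\mathcal W_t(u_-,u_+)=\tanh\theta$ on the unit sphere.

Repeat the preceding construction with $\omega$ and $|x|-1$ in place of $e_3$ and $x_3$, using $u_+(x/(1+d))$ outside the layer. Now $h=\eta M$. The function $f^d:=Du^d-hu^d-Mg$ is uniformly bounded and supported in the layer, so $E*f^d\to0$ uniformly. The pair
$$\tilde u:=u^d-E*f^d,\qquad\tilde g:=g+\eta E*f^d$$
satisfies $D\tilde u=h\tilde u+M\tilde g$. Lemma 3.1 therefore gives functions $u_n$ with $Du_n=0$ in $\Omega_n$. Since $\int M$ stays bounded as $d\downarrow0$, that lemma and Fatou's lemma yield
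$$\limsup_n\int_{\partial\Omega_n}|u_n|^2\le4\pi(\tanh\theta+R^{-2})+o(1),\qquad\liminf_n\int_{\Omega_n}|u_n|^3\ge\frac{4\pi}3-o(1),$$
where $o(1)$ refers to $d\downarrow0$. As $(36\pi)^{1/3}(4\pi/3)^{2/3}=4\pi$, it suffices to take $R$ large, then $d$ small, and then $n$ large. ∎

### 4.2. A wall with no net transmission

Let $\vartheta$ be the polar angle in $\mathbb R^2$. Every $\mathbb H$-valued function on the plane has an expansion $\sum_{j\in\mathbb Z}e^{je_3\vartheta}U_j(|y|)$. We call $j$ the *frequency* of the corresponding term. Terms of different frequencies are orthogonal on each circle centered at the origin.

**Lemma 4.2.** *There is a smooth $t:\mathbb R^2\to\mathbb C$, supported in the unit disk and with $|t|\le e^{-\pi/\eta}$, and there is an injective linear map $(p_-,p_+)\mapsto(w_-,w_+)$ on $\mathbb H^2$, with the following properties.*

(i) *The function $w_\pm$ is $C^1$ on $\{\pm x_3\ge0\}$, satisfies $Dw_\pm=0$, and is $O(|x|^{-4})$ at infinity.*

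(ii) *The traces of $w_\pm$ contain neither frequency $0$ nor frequency $1$.*

(iii) $\displaystyle\int_{\mathbb R^2}\Big(|w_-|^2+|w_+|^2+(\mathcal W_t-\mathcal W_0)(p_-+w_-,\,p_++w_+)\Big)dy=0.$

*Proof.* The equation $Dw=0$ is equivalent to $\partial_3w=Aw$, where
$$A:=e_2\partial_1-e_1\partial_2=e_3(\partial_1+e_3\partial_2)e_1.$$
This operator is self-adjoint in $L^2(\mathbb R^2)$, and $A^2=-\Delta_y$. Thus $\mathcal S:=A|A|^{-1}$ is a symmetric involution, and an isometry of each Sobolev space. Left multiplication by $e_1$ reverses frequencies, and $\partial_1+e_3\partial_2$ raises them by one. Hence $\mathcal S$ sends frequency $j$ to frequency $1-j$.

Let $t:=\delta\chi(|y|)e^{2e_3\vartheta}$, where $0\ne\chi\in C_c^\infty(0,1)$ is real and $\delta>0$ is small. A Neumann series in $H^3(\mathbb R^2)$ solves the system
$$Y_+=t\,(p_-+\mathcal SY_-),\qquad Y_-=\bar t\,(p_+-\mathcal SY_+).$$
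Both functions are supported in the unit disk. By induction on the terms of the series, $Y_+$ has only frequencies $\ge2$ and $Y_-$ has only frequencies $\le-2$. Define
$$w_\pm(\cdot,x_3):=e^{-|x_3||A|}(1\mp\mathcal S)Y_\pm.$$
These functions are $C^1$ up to the plane, solve $Dw_\pm=0$, and satisfy (ii).

The function $w_\pm$ is the convolution of $Y_\pm$ with a combination of the Poisson kernel and its conjugates. That kernel is homogeneous of degree $-2$ and smooth on the closed half-space minus the origin. The moments of $Y_\pm$ of orders $0$ and $1$ vanish, because of their frequencies. This gives the decay in (i).

On the plane we have, in $L^2$,
$$w_+=(t-\mathcal St)p_-+O(\delta^2|p|),\qquad w_-=(\bar t+\mathcal S\bar t)p_++O(\delta^2|p|).$$
The functions $t$ and $\mathcal St$ have different frequencies, and so do $\bar t$ and $\mathcal S\bar t$. Hence the map is injective for small $\delta$.

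Finally, put $\alpha:=p_-+\mathcal SY_-$ and $\beta:=p_+-\mathcal SY_+$. Then $Y_+=t\alpha$ and $Y_-=\bar t\beta$, and the traces satisfy $p_-+w_-=\alpha+Y_-$ and $p_++w_+=\beta+Y_+$. By (4.1),
$$(\mathcal W_t-\mathcal W_0)(p_-+w_-,p_++w_+)=-2|Y_-|^2-2|Y_+|^2-2\langle\alpha,Y_-\rangle-2\langle\beta,Y_+\rangle.$$
Since $\mathcal S$ is a symmetric involution,
$$\int|w_-|^2=2\int\big(|Y_-|^2+\langle\alpha-p_-,Y_-\rangle\big),\qquad\int|w_+|^2=2\int\big(|Y_+|^2+\langle\beta-p_+,Y_+\rangle\big).$$
Adding these identities and using $\int Y_\pm=0$ gives (iii). ∎

### 4.3. Joining two balls

*Proof of Theorem 1.1.* By scaling, which changes $m$, we may assume that the balls have radius $1$. Put $\lambda:=\lambda_1(B)=\lambda_2(B\cup B')$, and define $a$ and $\mu$ by (2.3). By [3, Appendix B], the upper components of the ground states of the unit ball are the functions $fp$ with $p\in\mathbb H$, where
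$$f(x)=\frac{\sin(\sqrt\mu\,|x|)}{|x|\sin\sqrt\mu}.$$
Thus $-\Delta f=\mu f$ in $\mathbb R^3$, while $f=1$ and $\nabla f=-a\nu$ on the unit sphere.

Let $\varepsilon>0$ be small and put $\rho:=\varepsilon^{4/5}$. Let $G$ be the union of the unit balls centered at $c_\pm:=\pm\sqrt{1-\rho^2}\,e_3$. Then $|G|<2|B|$ and $B(0,\rho)\subset G$. The two halves $G_\pm:=G\cap\{\pm x_3>0\}$ share a flat disk $\Gamma$ of radius $\rho$.

Take $t$ and $w_\pm$ from Lemma 4.2. We use the wall $t_\varepsilon(y):=t(y/\varepsilon)$ and the test functions
$$u_\pm:=f_\pm p_\pm+w_\pm^\varepsilon,\qquad f_\pm:=f(\cdot-c_\pm),\qquad w_\pm^\varepsilon:=w_\pm(\cdot/\varepsilon).$$
The estimates below are uniform for $|p_-|^2+|p_+|^2=1$. Setting
$$Q_\pm(u):=\int_{G_\pm}(|Du|^2-\mu|u|^2)+a\int_{\partial G_\pm}|u|^2,$$
we have
$$\mathcal Q(u)=Q_-(u_-)+Q_+(u_+)+a\int_\Gamma(\mathcal W_{t_\varepsilon}-\mathcal W_0)(u_-,u_+).$$

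By (2.2) and the equations for $f$,
$$Q_\pm(f_\pm p_\pm,\phi)=\int_\Gamma\big\langle(af_\pm\pm e_3\nabla f_\pm)p_\pm,\phi\big\rangle.$$
On $\Gamma$ we have $f_\pm=1+O(\rho^2)$ and $\partial_3f_\pm=\pm a+O(\rho^2)$. Hence
$$af_\pm\pm e_3\nabla f_\pm=b_0(|y|)+b_1^\pm(|y|)\,e_3y\quad\text{on }\Gamma,$$
with real coefficients and $b_0=O(\rho^2)$. The function $e_3y=|y|e^{e_3\vartheta}e_2$ has frequency $1$. By orthogonality of frequencies and Lemma 4.2(ii),
$$Q_\pm(f_\pm p_\pm)=O(\rho^4),\qquad Q_\pm(f_\pm p_\pm,w_\pm^\varepsilon)=0.$$

On the curved part of $\partial G_\pm$ we have $|x|\ge\rho$. So Lemma 4.2(i) gives
$$Q_\pm(w_\pm^\varepsilon)\le a\varepsilon^2\int_{\mathbb R^2}|w_\pm|^2+O(\varepsilon^8\rho^{-6})-\mu\varepsilon^3\int_{\{\pm x_3>0,\ |x|<\rho/\varepsilon\}}|w_\pm|^2.$$
The wall term is supported in $\{|y|\le\varepsilon\}$ and equals
$$a\varepsilon^2\int_{\mathbb R^2}(\mathcal W_t-\mathcal W_0)(p_-+w_-,p_++w_+)+O(\varepsilon^2\rho^2).$$

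The terms of order $\varepsilon^2$ cancel by Lemma 4.2(iii), and the three error terms are $O(\varepsilon^{16/5})$. Therefore
$$\mathcal Q(u)\le-\mu\varepsilon^3\sum_\pm\int_{\{\pm x_3>0\}}|w_\pm|^2+o(\varepsilon^3).$$
By injectivity, $\mathcal Q$ is negative definite on this eight-dimensional space when $\varepsilon$ is small. Fix such an $\varepsilon$.

We round off the edge of $G$ in a small neighborhood of $\partial\Gamma$. All integrands are bounded, so this can be done while keeping $\mathcal Q$ negative definite and $|G|<2|B|$. Lemma 4.1 then gives a perforated domain $\Omega\subset G$ with $\mu_2(\Omega,a)<\mu$.

Join each hole to the exterior by a thin tunnel, with the tunnels disjoint and their edges rounded. The test functions belong to $H^1(\Omega)\cap C(\overline\Omega)$, and the changes in volume and area are arbitrarily small. So the strict inequality persists. The boundary is now a smooth sphere, and by Alexander's theorem $\Omega$ is diffeomorphic to a ball.

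Finally, dilate $\Omega$ until $|\Omega|=2|B|$. This lowers all Rayleigh quotients. By Lemma 2.2(ii), $\lambda_2(\Omega)<\lambda$. ∎

## 5. The multiplicity of the first eigenvalue

In this section we find an admissible pair with a highly degenerate ground state, and then transfer the degeneracy to perforated domains. Fix $a,\mu>0$ and $N\ge1$, and put $c:=\mu/a$.

Let $u$ be an eigenfunction of $q_{M,h}$ with eigenvalue $\mu$, and set $v:=(Du-hu)/(a+M)$. Then
$$Du=hu+(a+M)v,\qquad Dv=hv+(c-M)u\quad\text{in }G,\qquad v=-\nu u\quad\text{on }\partial G.\tag{5.1}$$
The derivative of $q_{M,h}(u)$ in a direction $(\dot M,\dot h)$ is
$$\dot q(u)=a\int_G\big(\dot M(|u|^2-|v|^2)-2\dot h\langle u,v\rangle\big).\tag{5.2}$$
All these forms have the domain $X(G)$ and depend analytically on the coefficients, so the perturbation theory of [11, Chapter VII] applies.

### 5.1. Spherical shells

A *radial model* is a spherical shell $G$ centered at the origin, together with smooth radial functions satisfying $0<h<\eta M$ on $\overline G$. Write $x=r\omega$ with $|\omega|=1$.

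For $\kappa\ge1$, let $\mathcal M_\kappa$ consist of the restrictions to $\mathbb S^2$ of the homogeneous polynomial solutions of $D\psi=0$ of degree $\kappa-1$. It has quaternionic dimension $\kappa$, and
$$L^2(\mathbb S^2;\mathbb H)=\bigoplus_{\kappa\ge1}(\mathcal M_\kappa\oplus\omega\mathcal M_\kappa).$$
This is the decomposition into spherical spinors of [3, Appendix B], with $\kappa=j+\frac12$.

For a complex function $F=F_1+iF_2$ of $r$ and $\psi\in\mathcal M_\kappa$, write $F\psi:=(F_1+\omega F_2)\psi$. Then
$$D(r^{-1}F\psi)=r^{-1}\,i(F'-\xi\bar F)\psi,\qquad\xi:=\kappa/r.$$
So $q_{M,h}$ splits into sectors. In the sector $\kappa$ it is given by the real quadratic form
$$\int\Big(\frac a{a+M}|F'-\xi\bar F+ihF|^2+aM|F|^2\Big)dr+a\sum_{\text{endpoints}}|F|^2.\tag{5.3}$$
For an eigenfunction $u=r^{-1}F\psi$, we write $v=r^{-1}Z\psi$ and set
$$S:=|F|^2-|Z|^2,\qquad P:=\operatorname{Re}(\bar FZ).$$

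**Lemma 5.1.** *There is a radial model whose lowest eigenvalue is $\mu$, with eigenspace*
$$V=\{r^{-1}F\psi:\psi\in\mathcal M_\kappa\}$$
*for a single $\kappa>N$ and a single function $F$. Moreover, $P\not\equiv0$.*

*Proof. Step 1: a ground state with large $\kappa$.* Take $M:=c/2$. Consider (5.3) on $(-L/2,L/2)$ with constant $h$ and $\xi$, and let $e(\xi)$ be its lowest eigenvalue.

For $\xi=0$, the substitution $F=e^{-ihr}\Phi$ gives a Robin problem that does not involve $h$. Its lowest eigenvalue decreases from $+\infty$ to $\mu/2$ as $L$ increases. Choose $L$ with $e(0)=\mu$. The positive eigenfunction $\Phi$ is even and strictly decreasing in $|r|$. Then fix $0<h<\min(\eta M,\pi/L)$.

For $F=\zeta e^{-ihr}\Phi$ with $|\zeta|=1$, the derivative of (5.3) at $\xi=0$ is
$$-\frac{2a}{a+M}\operatorname{Re}\Big(\zeta^2\int e^{-2ihr}\Phi\Phi'\,dr\Big).$$
The integral has imaginary part $-\int\sin(2hr)\Phi\Phi'>0$. So the derivative is negative for a suitable $\zeta$, and $e(\xi_0)<\mu$ for some $\xi_0>0$. After decreasing $L$ slightly, we have $e(\xi_0)<\mu<e(0)$.

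Now let $G:=\{R-L/2<|x|<R+L/2\}$. If $R\to\infty$ and $\kappa/R\to\xi$, the lowest eigenvalue in the sector $\kappa$ tends to $e(\xi)$. Thus, for large $R$, the sectors $\kappa\le N$ lie strictly above $\mu$, while the lowest eigenvalue of the model is below $\mu$.

Replacing $(G,M,h)$ by $(sG,s^{-1}M(\cdot/s),s^{-1}h(\cdot/s))$ gives another radial model. Its form is unitarily equivalent to
$$q^s(u)=\frac1s\Big[\int_G\Big(\frac a{sa+M}|Du-hu|^2+aM|u|^2\Big)+a\int_{\partial G}|u|^2\Big].$$
Note that $sq^s$ is nonincreasing in $s$. For a suitable $s<1$ we therefore get a model whose lowest eigenvalue is $\mu$ and whose sectors $\kappa\le N$ lie strictly above $\mu$. Among all radial models with these two properties, choose one whose lowest eigenspace $V$ has the least dimension.

*Step 2: removing accidental degeneracies.* The form $A_0:=-\partial_sq^s|_{s=1}$ is positive definite on $V$. We claim that $\dot q|_V$ is a multiple of $A_0$ for every smooth radial direction $(\dot M,\dot h)$.

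Suppose not. Perturb the model by $\varepsilon(\dot M,\dot h)$, and dilate by the factor $s=1+O(\varepsilon)$ that restores the lowest eigenvalue to $\mu$. Up to $O(\varepsilon^2)$, the eigenvalues issuing from $\mu$ move by the eigenvalues of $\varepsilon\dot q-(s-1)A_0$ on $V$. This form has norm comparable to $|\varepsilon|$, so they do not all stay at $\mu$. This contradicts the minimality of $\dim V$.

Normalize each profile $F$ occurring in $V$ by $A_0(r^{-1}F\psi)=\|\psi\|^2_{L^2(\mathbb S^2)}$. By the claim and (5.2), all normalized profiles, in all sectors, have the same functions $S$ and $P$. System (5.1) reads
$$F'=\xi\bar F-ihF-i(a+M)Z,\qquad Z'=\xi\bar Z-ihZ-i(c-M)F.$$
It implies
$$
\begin{aligned}
P'&=2\xi\operatorname{Re}(FZ),\\
(FZ)'&=2\xi P-2ihFZ-i(a+M)Z^2-i(c-M)F^2,\\
S'&=2\xi\operatorname{Re}(F^2-Z^2)+2(a+c)\operatorname{Im}(\bar FZ).
\end{aligned}
$$
At the outer radius we have $Z=-iF$, and $F\ne0$ there by uniqueness for the system. At that point, therefore,
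$$
\begin{aligned}
rP'&=2\operatorname{Im}(\kappa F^2),\\
(rP')'&=-4h\operatorname{Re}(\kappa F^2)-2(a-c+2M)\operatorname{Im}(\kappa F^2),\\
S'&=4r^{-1}\operatorname{Re}(\kappa F^2)-2(a+c)|F|^2.
\end{aligned}
$$
Since $h>0$, the function $P$ determines the nonzero number $\kappa F^2$ at the outer radius. In particular $P\not\equiv0$. Then $S$ determines $|F|^2$ there. This fixes $\kappa$, and it fixes the boundary values of $(F,Z)$ up to a common sign. So there is only one normalized profile, up to sign. ∎

Fix this model. Let $\mathcal A$ be the space of symmetric operators on $V$ that commute with right multiplication by $\mathbb H$. These correspond to quaternionic Hermitian $\kappa\times\kappa$ matrices, so $\dim\mathcal A=\kappa(2\kappa-1)$. We identify them with their quadratic forms.

**Lemma 5.2.** *For $\dot M=0$, the map $\dot h\mapsto\dot q|_V$ sends $C^\infty(\overline G;\mathbb R)$ onto $\mathcal A$.*

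*Proof.* Let $\mathcal Y$ be the real span of the functions $|\psi|^2$ with $\psi\in\mathcal M_\kappa$. For $\dot h=P(r)Y(\omega)$, formula (5.2) gives
$$\dot q(r^{-1}F\psi)=-2a\int P^2\,dr\int_{\mathbb S^2}Y|\psi|^2.$$
So $Y\mapsto\dot q|_V$ is injective on $\mathcal Y$. It suffices to prove that $\dim\mathcal Y\ge\kappa(2\kappa-1)$.

The space $\mathcal Y$ is finite-dimensional and rotation invariant, hence invariant under $\Delta_{\mathbb S^2}$. Since $(x_1-e_3x_2)^{\kappa-1}$ solves $D\psi=0$, it contains $(1-\omega_3^2)^{\kappa-1}$. The identity
$$\Delta_{\mathbb S^2}(1-\omega_3^2)^j=4j^2(1-\omega_3^2)^{j-1}-2j(2j+1)(1-\omega_3^2)^j$$
then shows that it contains every even polynomial in $\omega_3$ of degree at most $2\kappa-2$. By rotation invariance, it contains all spherical harmonics of even degree at most $2\kappa-2$. These span a space of dimension $\sum_{j=0}^{\kappa-1}(4j+1)=\kappa(2\kappa-1)$. ∎

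### 5.2. Passing to perforated domains

*Proof of Theorem 1.2(i).* Define $a$ and $\mu$ by (2.3). Choose a linear right inverse $A\mapsto\dot h_A$ of the map in Lemma 5.2, and put $h_A:=h+\dot h_A$. We work in a ball $\{\|A\|\le\rho\}$ so small that $0<h_A<\eta M$ and the first $\kappa$ eigenvalues of $q_{M,h_A}$ are uniformly separated from the others.

Let $\Pi_A$ be the spectral projection for these eigenvalues. Define $\Psi(A)\in\mathcal A$ as the quadratic form
$$u\mapsto q_{M,h_A}(\Pi_Au)-\mu\|\Pi_Au\|_{L^2}^2,\qquad u\in V.$$
We have $\Pi_Au=u+O(\|A\|)$ in $X(G)$, and $V$ is the kernel of $q_{M,h}-\mu\|\cdot\|_{L^2}^2$. Hence $\Psi(A)=A+O(\|A\|^2)$. After reducing $\rho$, we may assume on the whole ball that
$$\|\Psi(A)-A\|\le\rho/4,\qquad\|\Pi_A-\Pi_0\|\le1/4.$$

Define $\Pi_{n,A}$ and $\Psi_n(A)$ in the same way from the form $q_\Omega$ of $\Omega=\Omega_n(M,h_A)$. Proposition 3.3, applied along arbitrary convergent sequences $A_n$, shows that the spectral gap persists. It also shows that $\Pi_{n,A}\to\Pi_A$ and $\Psi_n(A)\to\Psi(A)$ uniformly in $A$. Fix $n$ so large that
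$$\|\Psi_n(A)-A\|\le\rho/2,\qquad\|\Pi_{n,A}-\Pi_0\|\le1/2.$$

The map $\Psi_n$ is continuous. Indeed, changing $A$ only changes the positive dilation factors $r_j$. So nearby domains are related by diffeomorphisms close to the identity in $C^1$ that are homotheties near each boundary component. The norm of $X(\Omega)$ controls the $H^1$ norm away from the boundary. The pulled-back forms therefore have a common domain and depend continuously on $A$ in the form norm.

Choose $A_*\ge0$ in $\mathcal A$, with $\|A_*\|\le\rho/2$ and with kernel of quaternionic dimension $N$. By Brouwer's theorem, the map $A\mapsto A-\Psi_n(A)+A_*$ has a fixed point in the ball. At that point $\Psi_n(A)=A_*$.

The projection $\Pi_{n,A}$ maps $V$ isomorphically onto its range. On that range, therefore, $q_\Omega-\mu\|\cdot\|_{L^2}^2$ is nonnegative, with kernel of quaternionic dimension $N$. This means that
$$\mu_1(\Omega,a)=\dots=\mu_N(\Omega,a)=\mu<\mu_{N+1}(\Omega,a).$$
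A spherical shell with finitely many balls removed is simply connected, so Lemma 2.2 finishes the proof. ∎

*Proof of Theorem 1.2(ii).* Take $a=\mu=N=1$, so that $\kappa\ge2$. Let $\mathcal Ru(x):=b\,u(\bar bxb)$ with $b:=e^{\pi e_3/4}$. This is the quarter turn about $e_3$. Since $\mathcal R^4=-1$, the operator
$$J:=(\mathcal R+\mathcal R^{-1})/\sqrt2$$
is a symmetric involution. It equals $-1$ on spinors with angular momentum $\pm3/2$ about $e_3$. Such spinors occur in $V$ because $\kappa\ge2$.

By Lemma 5.2 there is a direction $\dot h$ with $\dot q|_V=J|_V$. Averaging over the quarter turns, we may assume that $\dot h$ is invariant under them. For small $\varepsilon>0$, every ground state of $q_{M,h+\varepsilon\dot h}$ then satisfies $Ju=-u$. The domains $\Omega_n(M,h+\varepsilon\dot h)$ have the same symmetry, so their ground states also satisfy $Ju=-u$ for large $n$, by Proposition 3.3. Fix one such domain $\Omega$.

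Let $m\ge0$, and write $\lambda_1(\tau)$ for the first eigenvalue on $\Omega$. By Lemma 2.2, there is $\tau_0$ with $(\lambda_1(\tau_0)+m)e^{\tau_0}=1$. The lowest eigenvalues of $q_\Omega$ on the subspaces $\{J=\pm1\}$ are continuous in $a$. Hence, for $\tau$ near $\tau_0$, the upper component of every ground state of $\mathcal H_\tau$ satisfies $Ju=-u$.

Suppose that $\lambda_1(\tau)$ is analytic on $\mathbb R$. By [3, Theorem 1.3], the spectrum is the union of countably many analytic curves defined on $\mathbb R$, with nonzero eigenfunctions that are analytic in $L^2$. One of these curves agrees with $\lambda_1$ at uncountably many points, and hence everywhere. Let $u_\tau$ be the upper component of its eigenfunction. The identity $Ju_\tau=-u_\tau$ holds near $\tau_0$, so it holds for all $\tau$.

Now let $\tau\uparrow+\infty$, so that $a=(\lambda_1(\tau)+m)e^\tau\to+\infty$. The number $\mu_1(\Omega,a)$ is at most the first Dirichlet eigenvalue $\Lambda$ of $\Omega$, because $\|Du\|_{L^2}=\|\nabla u\|_{L^2}$ on $H_0^1(\Omega)$. By Lemma 2.1, a subsequence of $u_\tau/\|u_\tau\|_{L^2}$ converges in $L^2$ to a unit vector $u\in X(\Omega)$. This limit has zero trace and satisfies $\|Du\|_{L^2}^2\le\Lambda$ and $Ju=-u$.

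By (2.2), the extension of $u$ by zero belongs to $H^1(\mathbb R^3)$. Therefore $u=\phi\,p$, where $\phi$ is the positive Dirichlet ground state and $p\in\mathbb H$. Since $\phi$ is invariant under quarter turns, $Ju=u$. This is a contradiction. ∎
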